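# A short proof of the Atiyah–Jones conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Boyer, Hurtubise, Mann and Milgram on the homotopy groups of the moduli spaces of based $SU(2)$ instantons on $S^4$. The proof uses neither a classification of jumping lines nor Taubes's theorem on the stable moduli space.

## 1. Introduction

The study of the topology of instanton moduli spaces began with the 1978 paper of Atiyah and Jones [AJ]. Write $\mathcal B_k$ for the space of connections on the $SU(2)$ bundle over $S^4$ with $c_2=k$, modulo based gauge transformations, and $\vartheta_k:\mathcal M_k\to\mathcal B_k$ for the inclusion of the instantons. Then $\mathcal B_k\simeq\Omega^3_kSU(2)$, whose homotopy type does not depend on $k$. From the explicit solutions of 't Hooft, Atiyah and Jones obtained

**Theorem** [Atiyah–Jones]. *For fixed $t$ and all sufficiently large $k$, the map $H_t(\mathcal M_k;\mathbb Z)\to H_t(\mathcal B_k;\mathbb Z)$ is onto.*

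They conjectured that $\vartheta_k$ is an equivalence, in homology and in homotopy, through an explicit range growing with $k$.

Taubes [T1] constructed gluing maps $\iota_k:\mathcal M_k\to\mathcal M_{k+1}$ that are compatible, up to homotopy, with homotopy equivalences $\mathcal B_k\to\mathcal B_{k+1}$. He then proved the conjecture in the limit $k\to\infty$ by analytic methods [T2]. Gravesen [Gra] obtained the homology version of that result from configuration spaces.

The conjecture itself was proved by Boyer, Hurtubise, Mann and Milgram [BHMM1, BHMM2], through dimension $[k/2]-2$. They classify jumping lines by graphs, show that the resulting strata of $\mathcal M_k$ are smooth, compare the associated spectral sequences, and conclude with Taubes's limit theorem. Other classical groups were treated by Kirwan [K], using geometric invariant theory, and by Tian [Ti].

We prove the theorem of [BHMM1] with one dimension to spare.

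**Theorem A.** *For every $k>0$, the map $\vartheta_k:\mathcal M_k\to\Omega^3_kSU(2)$ is bijective on $\pi_t$ for $t\le[k/2]-1$ and surjective for $t=[k/2]$.*

The compatibility of $\iota_k$ with $\vartheta_k$ and $\vartheta_{k+1}$ gives at once

**Theorem B.** *For every $k>0$, the map $\iota_k$ is bijective on $\pi_t$ for $t\le[k/2]-1$.*

Two observations shorten the proof. First, in cohomology with compact supports the multiple jumping lines matter only through the dimension of the space they form. A few lines of linear algebra bound this dimension, and no smooth stratification is needed. Second, the limit need not be identified in advance. It suffices to factor the stabilization through $\vartheta_k$, which can be done by polynomial approximation. The 1978 theorem then does the rest.

Several ideas are borrowed. The picture of an instanton as a labelled configuration of jumping lines comes from [Hu], [Gra] and [BHMM2], and the reduction to the simple jumping lines comes from [BHMM2]. Proving stability with compact supports is the method of Arnold and Segal [S2]; see also [KMT]. The dimension bound is known [BHMM2, BFG], and our count resembles those in [GG] and [C]. The factorization is one half of a scanning argument of the kind found in [S2] and [Gra], with clutching functions approximated as in [AB].

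## 2. Proofs

Homology has integer coefficients unless otherwise indicated, and $\mathcal M_0$ is a point. We deduce Theorem A from three statements, which we then prove.

**Theorem C.** *For $k\ge0$ there is a map $\sigma_k:\mathcal M_k\to\mathcal M_{k+1}$ that is bijective on $H_t$ for $t<[k/2]$ and surjective for $t=[k/2]$. In particular, every $\mathcal M_k$ is connected.*

Let $H_t(\mathcal M_\infty)$ denote the direct limit along the maps $\sigma_k$ constructed below. We never need to compare $\sigma_k$ with $\iota_k$.

**Theorem D.** *For all $k>0$ and all $t$, the natural map to the limit factors as*
$$H_t(\mathcal M_k)\xrightarrow{\ \vartheta_{k*}\ }H_t(\mathcal B_k)\xrightarrow{\ r_k\ }H_t(\mathcal M_\infty).$$

**Theorem E.** *For $k>0$ the group $\pi_1(\mathcal M_k)$ has order at most two. If $p$ is an odd prime and $L$ is a nontrivial local system on $\mathcal M_k$ with fibre $\mathbb F_p$, then $H_t(\mathcal M_k;L)=0$ for $t<k$.*

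The fundamental group was first computed in [Hu].

**Proof of Theorem A.** Fix $t$. For large $k$ the composite in Theorem D is bijective by Theorem C, and $\vartheta_{k*}$ is onto by the Atiyah–Jones theorem. Hence $r_k$ is bijective for large $k$. It follows that, for *every* $k$, the group $H_t(\mathcal M_\infty)$ is abstractly isomorphic to the finitely generated group $H_t(\mathcal B_k)$.

Now fix $k$ and put $m=[k/2]$. For $t\le m$ the composite is onto. So $r_k$ is a surjection between isomorphic finitely generated abelian groups, and is therefore bijective. Theorem C now gives
$$H_t(\mathcal B_k,\mathcal M_k)=0\qquad(t\le m).\tag{2.1}$$

This settles $k=1$, so let $k\ge2$. Since $\pi_1(\mathcal B_k)=\pi_4(S^3)=\mathbb Z/2$, it follows from (2.1) and Theorem E that $\vartheta_k$ is bijective on $\pi_1$. We claim that the universal covers satisfy
$$H_t(\widetilde{\mathcal B}_k,\widetilde{\mathcal M}_k;\mathbb F_p)=H_t(\mathcal B_k,\mathcal M_k;\mathbb F_p[\mathbb Z/2])=0\qquad(t\le m)$$
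for every prime $p$.

For $p=2$ the coefficient module is an extension of $\mathbb F_2$ by $\mathbb F_2$, so (2.1) suffices. For odd $p$ it is $\mathbb F_p\oplus L$, where $L$ is the sign representation. The deck transformations of the universal cover of a connected H-space are homotopic to the identity, so $H_*(\mathcal B_k;L)=0$. The claim then follows from (2.1) and Theorem E.

The integral homology groups of both covers are finitely generated. Hence $H_t(\widetilde{\mathcal B}_k,\widetilde{\mathcal M}_k)=0$ for $t\le m$, and the relative Hurewicz theorem finishes the proof. ∎

### Jumping lines

We use the standard holomorphic description of $\mathcal M_k$. Give $S=\mathbb P^1\times\mathbb P^1$ coordinates $(z,w)$, and let $\ell=\{z=\infty\}\cup\{w=\infty\}$, so that $S/\ell=S^4$. A *framed bundle* is a rank two holomorphic bundle on $S$ with a trivialization over $\ell$.

1. ([D], [A].) $\mathcal M_k$ is the moduli space of framed bundles with $c_2=k$, and carries a universal holomorphic family. Under $\mathcal B_k\simeq\Omega^4_kBGL_2(\mathbb C)$, the map $\vartheta_k$ classifies the underlying family of topological bundles on $S/\ell$.

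2. ([D]; see also [N, Chapter 2].) $\mathcal M_k$ is a smooth variety of complex dimension $4k$. It is the quotient, by a free action of $GL_k(\mathbb C)$, of the set of solutions of
$$[B_1,B_2]+IJ=0,\qquad B_i\in\operatorname{End}\mathbb C^k,\quad I:\mathbb C^2\to\mathbb C^k,\quad J:\mathbb C^k\to\mathbb C^2,$$
for which no proper $(B_1,B_2)$-invariant subspace contains $\operatorname{im}I$ and no nonzero one lies in $\ker J$. The matrices are maps between cohomology groups of twists of the bundle, whose dimensions depend only on $k$. Thus framed bundles whose transition functions depend continuously on a parameter give a continuous map to $\mathcal M_k$.

3. ([Hu]; see also [BFG].) The *jumping lines* of $x\in\mathcal M_k$ are the lines $\{z\}\times\mathbb P^1$ on which its bundle $E$ is nontrivial. They lie exactly over the roots of $\Pi(x)=\det(z-B_1)$, which we call the *roots of $x$*. The multiplicity of a root is the length of $R^1\mathrm{pr}_{1*}E(0,-1)$ there, so it depends only on $E$ near the line.

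Let $N\subset\mathbb C$ be open, and let $E$ be a rank two holomorphic bundle on $N\times\mathbb P^1$, framed along $w=\infty$, with finitely many jumping lines. On each of the other lines the frame at $\infty$ extends uniquely. This gives a *canonical trivialization* away from the jumping lines, holomorphic and continuous in parameters. We use it to extend $E$ by the trivial bundle to a framed bundle on $S$.

We can therefore cut an instanton into pieces according to a partition of its roots, and form the sum $x+y$ of instantons with no common root. These operations are mutually inverse, and are continuous as long as the groups of roots stay apart. The sum is associative and commutative, and $\Pi(x+y)=\Pi(x)\Pi(y)$.

Translation in $z$ gives $\mathcal M_1=\mathbb C\times Q$, where $Q=\{B_1=0\}$. A point of $Q$ consists of a number $B_2$ and a nonzero nilpotent $2\times2$ matrix $JI$. Hence
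$$Q\cong\mathbb C\times\big((\mathbb C^2\setminus0)/\pm1\big)\simeq\mathbb{RP}^3 .$$

About multiple roots we need only the following estimate.

**Theorem F.** *Every fibre of $\Pi$ on $\mathcal M_k$ has complex dimension at most $3k$.*

**Proof.** A fibre involves finitely many Jordan forms, so fix $B_1$ in Jordan form. Let $\mathfrak z$ be the algebra of matrices commuting with it. For given $(I,J)$, the solutions $B_2$, if any, form a coset of $\mathfrak z$, and we then divide by a free action of $\mathfrak z^\times$. So it suffices to bound by $3k$ the dimension of the set of $(I,J)$ that occur.

Let $v_1,v_2$ be the columns of $I$ and $\alpha_1,\alpha_2$ the rows of $J$. Multiplying the equation by $X\in\mathfrak z$ and taking the trace gives
$$\alpha_1Xv_1=-\alpha_2Xv_2\qquad(X\in\mathfrak z).$$
There are only finitely many $\mathfrak z$-submodules of $\mathbb C^k$. Indeed, $\mathfrak z$ contains $B_1$ and the projections onto the Jordan blocks, and a single block has finitely many invariant subspaces. We may therefore fix $V=\mathfrak zv_1$.

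Choosing $v_2$, $\alpha_2$ and $v_1\in V$ takes at most $2k+\dim V$ parameters. The displayed equation then determines $\alpha_1$ on $V$, which leaves at most $k-\dim V$ more. ∎

Let $Z_j\subset\mathcal M_j$ be the closed subvariety of instantons with no simple root. These have at most $j/2$ distinct roots, so Theorem F gives
$$\dim_{\mathbb R}Z_j\le 2(3j+j/2)=7j.\tag{2.2}$$

Each $x\in\mathcal M_k$ is uniquely a sum $y+\xi$, where $y$ lies in some $Z_j$ and $\xi$ has only simple roots. Let $C_y\subset\mathcal M_k$ be the set of $x$ with a given $y$, and let $\Sigma_y$ be $\mathbb C$ minus the roots of $y$. Then
$$C_y\cong C_{k-j}(\Sigma_y;Q),$$
where $C_n(\Sigma;Q)$ is the space of $n$ distinct unordered points of $\Sigma$ with labels in $Q$. In particular, $C_y$ is an oriented manifold of real dimension $8(k-j)$.

**Lemma.** *Let $U\subset\mathcal M_k$ be open, let $L$ be a local system on $\mathcal M_k$, and let $d\le k$ be a real number. Suppose that $H_t(C_y,C_y\cap U;L)=0$ whenever $j<k$, $y\in Z_j$ and $t<d-j$. Then $H_t(\mathcal M_k,U;L)=0$ for $t<d$.*

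**Proof.** The hypothesis holds trivially for $j=k$ as well. For an open subset $V$ of an oriented manifold $X$, Poincaré duality identifies $H_t(X,V;L)$ with the sheaf cohomology group $H_c^{\dim X-t}(X\setminus V;L)$. Thus
$$H^b_c(C_y\setminus U;L)=0\qquad\text{for } b>8k-7j-d.$$

Let $F_j$ be the set of points of $\mathcal M_k\setminus U$ with exactly $k-j$ simple roots. Simple roots persist under perturbation. Hence the sets $\bigcup_{i\ge j}F_i$ are closed, and $x\mapsto y$ is a continuous map $F_j\to Z_j$, with fibres $C_y\setminus U$.

The Leray spectral sequence of this map with compact supports has $E_2^{ab}=H_c^a(Z_j;\mathcal H^b)$, where $\mathcal H^b$ is a sheaf with stalks $H_c^b(C_y\setminus U;L)$. By (2.2) these terms vanish for $a>7j$. So $H_c^i(F_j;L)=0$ for $i>8k-d$. The exact sequences of the closed filtration give the same vanishing for $\mathcal M_k\setminus U$, and duality on $\mathcal M_k$ completes the proof. ∎

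**Proof of Theorem C.** We use the stability theorem of McDuff and Segal for configuration spaces, in the form [RW, Theorem A]. *If $\Sigma$ is the interior of a compact connected surface with nonempty boundary and $Q$ is path connected, then adding a point near the boundary gives an isomorphism $H_t(C_{n-1}(\Sigma;Q))\to H_t(C_n(\Sigma;Q))$ for $2t\le n-1$.*

Let $\mu(x)$ be the maximum of $0$ and the real parts of the roots of $x$. Choose an open ball $O\subset Q$ and a point $q_0\in O$. Put
$$\sigma_k(x)=x+(\mu(x)+1,q_0),$$
$$U=\{x+(\lambda,q): x\in\mathcal M_k,\ \operatorname{Re}\lambda>\mu(x),\ q\in O\}.$$
Then $U$ is open in $\mathcal M_{k+1}$ and homeomorphic to $\mathcal M_k\times\mathbb R^8$, and $\sigma_k:\mathcal M_k\to U$ is a homotopy equivalence.

Let $y\in Z_j$, with $n=k+1-j\ge1$, and consider $C_y\subset\mathcal M_{k+1}$. In the same way $C_y\cap U\cong C_{n-1}(\Sigma_y;Q)\times\mathbb R^8$. Its inclusion in $C_y$ is, up to homotopy, the addition of a point near infinity. So $H_t(C_y,C_y\cap U)=0$ for $t<n/2$.

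Since $(k+1)/2-j\le n/2$, the Lemma applies to $\mathcal M_{k+1}$ with $d=(k+1)/2$. It gives $H_t(\mathcal M_{k+1},U)=0$ for $t\le[k/2]$. ∎

**Proof of Theorem E.** The instantons with only simple roots form a Zariski open set $C_k(\mathbb C;Q)$ in the connected manifold $\mathcal M_k$. This set is dense, and its fundamental group maps onto $\pi_1(\mathcal M_k)$. It is a bundle over the space of square-free monic polynomials, with projection $\Pi$ and fibre $Q^k$.

The map $\Pi$ has a section over the contractible space of *all* monic polynomials $P$ of degree $k$. On $\mathbb C[z]/(P)$, let $B_1$ be multiplication by $z$, let $v_1=1$, let $\alpha_2$ be the coefficient of $z^{k-1}$, and let $B_2$, $v_2$ and $\alpha_1$ be zero. Loops in this section are trivial in $\mathcal M_k$. Therefore $\pi_1(Q^k)=(\mathbb Z/2)^k$ maps onto $\pi_1(\mathcal M_k)$, which is thus abelian.

Call a loop a *label loop* if it moves the label of one simple root around the generator of $\pi_1(Q)$ and fixes everything else. Any two label loops are freely homotopic: perturb the other roots to be simple, and then use the connectedness of the ordered configuration space. So they all represent one element, of order at most two, which generates $\pi_1(\mathcal M_k)$.

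It follows that $L$ has monodromy $-1$ on every label loop. The antipodal map acts trivially on $H_*(S^3;\mathbb F_p)$, so $Q\simeq\mathbb{RP}^3$ has no homology with these twisted coefficients. For $j<k$ the space $C_y$ is a bundle with fibre $Q^{k-j}$. The Künneth formula and the Serre spectral sequence therefore give $H_*(C_y;L)=0$. Now apply the Lemma with $U=\emptyset$ and $d=k$. ∎

### Clutching functions

**Proof of Theorem D.** We express $H_*(\mathcal M_\infty)$ as the homology of a loop space, and then map a model of $\mathcal B_k$ to that loop space.

*Step 1. The limit.* Let $\mathbf M$ be the space of pairs $(a,x)$, where $a\ge0$ and $x$ is an instanton of any charge with roots in the strip $0<\operatorname{Re}z<a$. Write $\tau_a$ for translation by $a$. The product
$$(a,x)(b,y)=(a+b,\;x+\tau_ay)$$
makes $\mathbf M$ a topological monoid. Its components are homotopy equivalent to the $\mathcal M_k$ by $(a,x)\mapsto x$.

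Right multiplication by an element of charge one corresponds to $\sigma_k$. So does left multiplication, since the new root can be carried around the others on a large semicircle. Thus $\pi_0\mathbf M=\mathbb N$ is central in $H_*(\mathbf M)$.

Under this hypothesis the group completion theorem [MS, Proposition 1] says that the canonical map $\eta:\mathbf M\to\Omega B\mathbf M$ induces an isomorphism $H_*(\mathbf M)[\pi_0^{-1}]\cong H_*(\Omega B\mathbf M)$. So the $k$th component of $\Omega B\mathbf M$ has homology $H_*(\mathcal M_\infty)$, and $\eta_*$ is the natural map to the limit.

*Step 2. A model of $\mathcal B=\coprod_{k\in\mathbb Z}\mathcal B_k$.* Put $G=GL_2(\mathbb C)$, and let $\Lambda$ be the group of smooth maps $\{|w|=1\}\to G$. An element of $\Lambda$ is the clutching function of a bundle on $\mathbb P^1$ framed at $\infty$. Let $\Lambda^0$ be the set of loops for which this bundle is holomorphically trivial.

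By Birkhoff's theorem [PS, Theorem 8.1.2], $\Lambda^0$ is open and multiplication $\Lambda^-\times\Lambda^+\to\Lambda^0$ is a homeomorphism. Here $\Lambda^+$ consists of the boundary values of holomorphic maps $\{|w|<1\}\to G$, and $\Lambda^-$ of those of holomorphic maps $\{|w|>1\}\cup\{\infty\}\to G$ with value $1$ at $\infty$. The two factors give the canonical trivialization.

Let $K$ be the square $|\operatorname{Re}z|,|\operatorname{Im}z|\le1$, and put
$$\mathcal G=\{g:K\to\Lambda\text{ continuous}:\ g(\partial K)\subset\Lambda^0,\ g(-1)=1\}.$$
Each $g$ defines a topological bundle on $K\times\mathbb P^1$, framed along $w=\infty$ and canonically trivialized over $\partial K\times\mathbb P^1$. Extending it trivially to $S$ defines a map $\kappa:\mathcal G\to\Omega^4BG\simeq\mathcal B$.

This map is a weak equivalence. Indeed, rescaling $w$ in the two Birkhoff factors deformation retracts $\Lambda^0$ onto the constant loops $G$. So we may replace the boundary condition by $g(\partial K)\subset G$. The splitting $\Lambda=\Omega G\times G$ turns the resulting space into $\Omega^3G\times\operatorname{Map}_*(K,G)$. The second factor is contractible, and on the first $\kappa$ is the usual clutching equivalence $\Omega^3G\simeq\Omega^4BG$.

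Next consider the affine space of continuous maps
$$f:[-1,1]\times\mathbb C\times\mathbb C^*\to\operatorname{End}\mathbb C^2,\qquad f(-1,-1,w)=1,$$
that are holomorphic in the last two variables $(z,w)$. Give it the compact-open topology, and write $f_s(z)$ for the loop $f(s,z,\cdot)$. Let $\mathcal F$ be the open set of $f$ for which the map
$$z\longmapsto f_{\operatorname{Re}z}(z)\qquad(z\in K)\tag{2.3}$$
belongs to $\mathcal G$.

The space $\mathcal G$ is open in the affine Fréchet space of continuous maps $g:K\to C^\infty(S^1,\operatorname{End}\mathbb C^2)$ with $g(-1)=1$. Formula (2.3) defines a continuous affine map into this space. The image is dense, because polynomials in $\operatorname{Re}z$, $z$ and $w^{\pm1}$ are dense, and subtracting the error at $z=-1$ restores the normalization.

For such a map, the preimage of an open set is weakly equivalent to that set [P]. To see this, triangulate a compact family finely, move its vertices into the image, and interpolate linearly. So $\mathcal F\to\mathcal G\to\mathcal B$ is a weak equivalence.

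*Step 3. The map $\vartheta_k$ in this model.* Let $\mathcal M_k^K$ be the open set of instantons with all roots in the interior of $K$. By dilation, its inclusion in $\mathcal M_k$ is a homotopy equivalence.

For $x\in\mathcal M_k^K$, consider pairs of holomorphic frames of its bundle, $e_0$ over $\mathbb C\times\mathbb C$ and $e_\infty$ over $\mathbb C\times(\mathbb P^1\setminus0)$. Require both to equal the canonical trivialization on $z=-1$, and require $e_\infty$ to equal the framing on $w=\infty$.

Such pairs can be chosen continuously near any $x$. By Grauert's theorem the universal bundle is trivial over the product of a polydisc in $\mathcal M_k^K$ with either chart. Multiplying by a matrix function of $z$, and then by one of $w$, achieves the normalizations.

Two pairs differ by a unique pair of holomorphic maps to $G$ that equal $1$ on the specified lines. The group of these is contractible, by shrinking the $z$-plane linearly to $-1$. So the pairs form a principal bundle with contractible fibre over $\mathcal M_k^K$, and we may choose a continuous section.

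Put $\gamma(x)=e_\infty^{-1}e_0$, regarded as independent of $s$. This defines $\gamma:\mathcal M_k^K\to\mathcal F$. Clutching by $\gamma(x)$ returns the bundle of $x$, so the composite $\mathcal M_k^K\to\mathcal F\to\mathcal B$ is homotopic to $\vartheta_k$.

*Step 4. A map $r:\mathcal F\to\Omega B\mathbf M$.* For $c,c'\in[-1,1]$, let $R(c,c')$ be the closed rectangle of points of $K$ with real part between $c$ and $c'$. Call $c$ a *cut* for $(f,s)\in\mathcal F\times[-1,1]$ if

- $f_s$ takes values in $\Lambda$ on $R(s,c)$, and
- $f_s$ takes values in $\Lambda^0$ on the two horizontal sides of $R(s,c)$ and on the side $\operatorname{Re}z=c$.

The set $T_c$ of pairs for which $c$ is a cut is open.

These sets cover $\mathcal F\times[-1,1]$. If $s=\pm1$, then $s$ is itself a cut. In general, $f_s$ takes values in $\Lambda$ on a connected neighbourhood of the segment $R(s,s)$, and in $\Lambda^0$ near the ends of that segment. It is holomorphic in $z$, so its jumping lines are isolated. Hence all but finitely many $c$ near $s$ are cuts.

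If $c<c'$ are cuts, then $f_s$ is the clutching function of a holomorphic bundle near $R(c,c')\times\mathbb P^1$, with no jumping line over the boundary of the rectangle. Extend the part over the interior trivially to an instanton $x$, and put
$$x_{cc'}(f,s)=(c'-c,\ \tau_{-c}x)\in\mathbf M .$$
This is continuous on $T_c\cap T_{c'}$, and $x_{cc'}x_{c'c''}=x_{cc''}$ for cuts $c<c'<c''$.

Such a cocycle defines a map to $B\mathbf M$, as in [S1]. Since $\mathcal F\times[-1,1]$ is metrizable, there is a locally finite partition of unity $(\phi_c)$ subordinate to $(T_c)$. We can arrange that $\phi_{\pm1}=1$ on $\mathcal F\times\{\pm1\}$, by first removing each of these two closed sets from the other members of the cover.

If $c_0<\dots<c_n$ are the indices with $\phi_c(f,s)\ne0$, set
$$r(f)(s)=\big[x_{c_0c_1},\dots,x_{c_{n-1}c_n};\ \phi_{c_0},\dots,\phi_{c_n}\big]\in B\mathbf M=\Big(\coprod_n\mathbf M^n\times\Delta^n\Big)\Big/\!\sim .$$
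The cocycle identity matches the face identifications, so this is continuous in $(f,s)$. It is the base point when $s=\pm1$. Thus $r(f)$ is a based loop.

Finally let $f=\gamma(x)$. Now both $-1$ and $1$ are cuts for *every* $s$. Over $\mathcal M_k^K\times[-1,1]$ we may therefore deform the partition of unity linearly to the one with $\phi_{\pm1}=(1\pm s)/2$ and all other terms zero. This deforms $r\gamma(x)$ to the loop along the $1$-simplex labelled $x_{-1,1}=(2,\tau_1x)$, which is $\eta(2,\tau_1x)$.

By Step 1, $r_*\gamma_*$ is therefore the natural map $H_t(\mathcal M_k)\to H_t(\mathcal M_\infty)$. By Steps 2 and 3, $\gamma_*$ is $\vartheta_{k*}$. ∎

We close with a remark on the range. In the proof of Theorem C, the inequality $(k+1)/2-j\le n/2$ is strict unless $j=0$. The bound $[k/2]$ thus comes entirely from the configuration space of simple jumping lines.
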